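\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{rem}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\Ev}{\mathbf E}
\newcommand*{\Ip}{\mathcal I^\perp}
\newcommand*{\Io}{\mathcal I^\circ}
\newcommand*{\vp}{\varphi}
\newcommand*{\ve}{\varepsilon}
\newcommand*{\vr}{\varrho}
\newcommand*{\la}{\lambda}
\newcommand*{\ka}{\kappa}
\newcommand*{\al}{\alpha}
\newcommand*{\de}{\delta}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Equilibria at every density and a classification of standing fronts for attractive particle systems with many lanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We study attractive misanthrope processes with bounded occupation numbers on \(\Zb^k\times\Zb^m\). In the first \(k\) directions the dynamics is an arbitrary irreducible one of finite range, for example asymmetric \(K\)-exclusion. In the other \(m\) directions particles are exchanged by a symmetric gradient rule. We assume no product structure, reversibility or small parameter. For \(m\ge3\) we prove that every density carries exactly one ergodic translation-invariant stationary distribution. For \(k=1\) and \(m\ge5\) we find all stationary distributions that are invariant under transversal shifts. The extremal ones are these equilibria, and a one-parameter family of fronts for each pair of densities that satisfies the Rankine--Hugoniot condition with speed zero and the strict Oleinik condition. Product blocking measures appear as the fronts from the empty to the full state.
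\end{abstract}

\section{Introduction}

Liggett \cite{couse} showed that the one dimensional asymmetric simple exclusion process (ASEP) has two kinds of extremal stationary distributions. There is a translation-invariant equilibrium for each density, and there are blocking measures, which pass from the empty to the full state. Both kinds come from explicit product measures. Bal\'azs and Bowen \cite{bb} showed that product blocking measures survive in a large family of misanthrope processes. They also pointed out how little is left of the rest of Liggett's picture: for \(K\)-exclusion it was not even known that every density has an extremal equilibrium.

This problem arose in Sepp\"al\"ainen's work on hydrodynamics \cite{sepp}. For finite range attractive processes on \(\Zb\) with at most \(K\) particles per site, Bahadoran, Guiol, Ravishankar and Saada \cite[Proposition 3.1]{bgrs} proved that the extremal equilibria are indexed by a closed set of densities containing \(0\) and \(K\), and asked whether this set is \([0,\,K]\). Compactness does give a stationary distribution with any prescribed mean. The difficulty is phase separation: that distribution might be a mixture of a thinner and a denser equilibrium.

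This paper has two aims. The first is to rule out phase separation in a class of higher dimensional systems. Take any irreducible finite range attractive misanthrope process, place copies of it side by side as lanes indexed by \(\Zb^m\), and let neighboring lanes exchange particles by a symmetric gradient rule, at any positive rate. If \(m\ge3\), then every density has its equilibrium. The lanes need not be one dimensional or nearest neighbor. In particular there is no height function, and the methods of planar growth models (see \cite{ksz} for a recent account) are not available.

The second aim is to find the stationary distributions that are not translation-invariant along the lanes. For exclusion processes this question was studied on \(\Zb\) by Bramson, Liggett and Mountford \cite{blm} and Bramson and Mountford \cite{bm}, on finitely many lanes by Amir, Bahadoran, Busani and Saada \cite{abbs}, and on \(\Zb^d\) by Bramson and Liggett \cite{bl}. All these models have product equilibria. For one dimensional lanes and \(m\ge5\) we give the complete list of transversally invariant stationary distributions without knowing the equilibria explicitly. The list is determined by the graph of the flux alone.

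The models are defined in Section \ref{sc:mod}. Section \ref{sc:res} contains the results and their limitations, and Section \ref{sc:cover} contains examples. In Section \ref{sc:gen} we prove the variance estimate on which everything rests, and construct the equilibria. Fronts are treated in Section \ref{sc:fronts}.

\section{The models}\label{sc:mod}

Fix integers \(K\ge1\), \(k\ge1\) and \(m\ge3\), and let \(d=k+m\). We write sites of \(\Zb^d\) as \(x=(i,\,y)\) with \(i\in\Zb^k\) and \(y\in\Zb^m\). The set \(\Zb^k\times\{y\}\) is a \emph{lane}, and \(\{i\}\times\Zb^m\) is a \emph{layer}. The letter \(e\) always denotes one of the \(2m\) unit vectors of \(\Zb^m\).

The state space is \(\Omega=\{0,\,\dots,\,K\}^{\Zb^d}\), with the product topology and the coordinatewise order. Shifts act by \((\tau_x\eta)_{x'}=\eta_{x+x'}\), and those with \(x=(0,\,y)\) are called \emph{transversal}. We abbreviate \(\tau_i=\tau_{(i,0)}\), and write \(\tau_i\mu\) for the law of \(\tau_i\eta\) under \(\mu\).

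Let \(\eta^{x,x'}\) be obtained from \(\eta\) by moving one particle from \(x\) to \(x'\), and \(\eta^{x\leftrightarrow x'}\) by swapping the contents of the two sites. The generator is
\[
 (L\vp)(\eta)=\sum_{x,z}b_z(\eta_x,\,\eta_{x+z})\bigl(\vp(\eta^{x,x+z})-\vp(\eta)\bigr)
 +\sigma\sum_{\{x,x'\}}\bigl(\vp(\eta^{x\leftrightarrow x'})-\vp(\eta)\bigr).
\]
Here \(\sigma\ge0\), the second sum runs over pairs of neighbors in a common layer, and only finitely many of the rate functions \(b_z\ge0\), \(z\ne0\), are not identically zero. This defines a Feller process, see \cite[Chapter I.3]{ips}. We make three assumptions.

\begin{itemize}
 \item[(A)] \emph{Attractivity.} Each \(b_z\) is non-decreasing in its first and non-increasing in its second variable, and \(b_z(0,\,\cdot)\equiv b_z(\cdot,\,K)\equiv0\).
 \item[(B)] \emph{Gradient exchange between lanes.} Only jumps \(z=(j,\,0)\) and \(z=(0,\,e)\) occur. The latter have a common rate function \(b_{(0,e)}=a\), and there is a function \(g\) such that
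 \begin{equation}
  a(u,\,v)-a(v,\,u)=g(u)-g(v)\qquad(0\le u,\,v\le K).\label{eq:grad}
 \end{equation}
 Moreover, \(\gamma:=\sigma+\min_{0\le u<K}\bigl(g(u+1)-g(u)\bigr)>0\).
 \item[(C)] \emph{Irreducibility.} The vectors \(j\) with \(b_{(j,0)}(1,\,K-1)>0\) generate \(\Zb^k\) as a semigroup. At least one of \(\sigma\) and \(a(1,\,K-1)\) is positive.
\end{itemize}

Within a lane these are the usual hypotheses, as in \cite{bgrs}. Equation \eqref{eq:grad} is one of the two conditions under which Cocozza-Thivent \cite{coco} obtained product equilibria. We impose it only between lanes, and we do not impose the other one anywhere.

Let \(\Ip\) be the set of stationary distributions that are invariant under transversal shifts, and let \(\Io\subseteq\Ip\) consist of those invariant under all shifts. Both sets are compact and convex, so their elements are mixtures of their extremal points. A member of \(\Ip\) that is ergodic under transversal shifts is extremal in \(\Ip\).

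\section{Results}\label{sc:res}

Assumptions (A)--(C) are in force throughout. Let \(B_\ell=\{-\ell,\,\dots,\,\ell\}^m\), and for a local function \(\vp\) define the transversal average
\[
 \bar\vp_\ell=\frac1{|B_\ell|}\sum_{y\in B_\ell}\vp\circ\tau_{(0,y)}\qquad(\ell\ge1).
\]

\begin{tm}\label{tm:eq}
 Let \(m\ge3\). For every \(\vr\in[0,\,K]\) there is exactly one extremal element \(\nu_\vr\) of \(\Io\) with \(\nu_\vr[\eta_0]=\vr\). The family \(\nu_\vr\) is stochastically increasing and weakly continuous in \(\vr\). For each local \(\vp\) there is a constant \(C\), independent of \(\vr\) and \(\ell\), such that
 \begin{equation}
  \Var_{\nu_\vr}(\bar\vp_\ell)\le C\ell^{2-m}.\label{eq:eqvar}
 \end{equation}
 In particular, \(\nu_\vr\) is ergodic under the transversal shifts alone.
\end{tm}

Now let \(k=1\). The current across position \(\frac12\) in lane \(0\) is
\[
 J(\eta)=\Bigl(\sum_{i\le0<i+j}-\sum_{i+j\le0<i}\Bigr)b_{(j,0)}\bigl(\eta_{(i,0)},\,\eta_{(i+j,0)}\bigr),
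\]
and the \emph{flux} is the continuous function \(G(\vr)=\nu_\vr[J]\). It vanishes at \(0\) and \(K\). An ordered pair \((\la,\,\vr)\) of distinct densities is \emph{admissible} if \(G(\la)=G(\vr)\) and
\begin{equation}
 (\vr-\la)\bigl(G(\ka)-G(\la)\bigr)>0\qquad\text{for all \(\ka\) strictly between \(\la\) and \(\vr\).}\label{eq:ol}
\end{equation}
These are the Rankine--Hugoniot and the strict Oleinik conditions for a standing shock of \(\partial_tu+\partial_xG(u)=0\). A \emph{front from \(\la\) to \(\vr\)}, where \(\la\ne\vr\), is a distribution \(\mu\in\Ip\) with
\[
 \lim_{i\to-\infty}\tau_i\mu=\nu_\la\qquad\text{and}\qquad\lim_{i\to\infty}\tau_i\mu=\nu_\vr.
\]

\begin{tm}\label{tm:fr}
 Let \(k=1\).
 \begin{itemize}
  \item[(a)] Let \(m\ge3\). Every extremal element \(\mu\) of \(\Ip\) is either one of the equilibria of Theorem \ref{tm:eq}, or a front from \(\la\) to \(\vr\) for an admissible pair \((\la,\,\vr)\). In the second case \(\tau_i\mu\) is stochastically monotone in \(i\), the density \(r=\mu[\eta_0]\) lies strictly between \(\la\) and \(\vr\), and \(\mu\) is determined by \((\la,\,\vr,\,r)\). For a fixed pair, the extremal fronts increase stochastically with \(r\).
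  \item[(b)] Let \(m\ge5\). For every admissible pair \((\la,\,\vr)\) and every \(r\) strictly between \(\la\) and \(\vr\), this extremal front \(\mu_r^{\la,\vr}\) exists. It satisfies \(\Var(\bar\vp_\ell)\le C\ell^{4-m}\) for each local \(\vp\).
 \end{itemize}
 Thus for \(m\ge5\) the extremal elements of \(\Ip\) are precisely the distributions \(\nu_\vr\) and \(\mu_r^{\la,\vr}\).
\end{tm}

This list has the same parameters as the list of stationary solutions, with values in \([0,\,K]\), of the viscous equation \(\partial_tu+\partial_xG(u)=\partial_x^2u\). A deterministic predecessor is Jennings' theory of discrete shocks for monotone difference schemes \cite{jen}. That transversal directions damp the fluctuations of a shock is a familiar idea in the physics literature, see Alexander, Cheng, Janowsky and Lebowitz \cite{acjl}.

The existence proofs go as follows. We refresh each site at a small rate \(\ve\), which makes the stationary distribution unique and lets us prescribe its density. Each random event then influences the future through boundedly many second class particles. The variance of an average is therefore controlled by the time that two conditionally independent copies of such a particle spend near each other. We know next to nothing about their motion along the lanes. Across the lanes, however, \eqref{eq:grad} makes their difference a time-changed simple random walk, whatever the surrounding configuration is. Transience gives a bound that is uniform in \(\ve\), so ergodicity survives the limit \(\ve\to0\).

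Several of these tools are borrowed. Vanishing damping is standard in homogenization. Bounding a variance by the collisions of two walks is familiar from linear particle systems \cite{ls} and directed polymers \cite{bolt}. The ordering arguments follow Liggett \cite{couse} and Cocozza-Thivent \cite{coco}, and the comparison of a stationary distribution with its own shift follows \cite{blm}. The balance of discrepancies is the microscopic Kru\v zkov inequality of Rezakhanlou \cite{rez}.

\begin{rem}
 We do not settle the question of \cite{bgrs} for a single lane. Nor do we cover the process on \(\Zb^d\) that uses the \(K\)-exclusion rule in every direction, since that rule violates \eqref{eq:grad} when \(K\ge2\). For \(m=3,\,4\) we do not prove that every admissible pair has a front. Stationary distributions without transversal invariance are not considered.
\end{rem}

\section{Models we cover}\label{sc:cover}

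\subsection{Multilane \(K\)-exclusion}

Let \(p\) be any irreducible finite range kernel on \(\Zb^k\), and set
\[
 b_{(j,0)}(u,\,v)=p(j)\cdot\mathbf1\{u>0,\ v<K\}.
\]
Between lanes take \(a(u,\,v)=\beta u(K-v)\) with any \(\beta>0\), so that \(g(u)=\beta Ku\). Alternatively, take \(a\equiv0\) and any \(\sigma>0\). In both cases every density has its equilibrium. The kernel may be far from nearest neighbor, and the coupling of the lanes may be arbitrarily weak.

\subsection{Driven gradient misanthrope processes}

Let \(a\) satisfy (A), \eqref{eq:grad} with a strictly increasing \(g\), and \(a(1,\,K-1)>0\). Use it for all nearest neighbor jumps, multiplied by unequal positive constants in the two directions of the first axis. Theorem \ref{tm:eq} then applies for \(d\ge4\), and all of Theorem \ref{tm:fr} for \(d\ge6\). An example is
\[
 a(u,\,v)=(u-v)^++\mathbf1\{0<u<K,\ 0<v<K\},\qquad g(u)=u.
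\]
For \(K=3\) it fails the second condition of \cite{coco}, which would require
\[
 a(2,0)\,a(3,1)\,a(1,2)=a(1,1)\,a(2,2)\,a(3,0).
\]

\subsection{Lanes with product blocking measures}

Let \(k=1\), and let each lane be one of the models of \cite{bb} with occupation numbers \(0,\,\dots,\,K\) and asymmetry \(\frac12<p=1-q<1\). Couple the lanes by swaps: \(a\equiv0\) and \(\sigma>0\). By \cite[Theorem 3.1]{bb}, for every \(c\in\Rb\) a lane has a reversible product distribution whose marginal at \(i\) is proportional to
\[
 \frac{\exp\bigl(u(c+i\ln(p/q))\bigr)}{f(1)\cdots f(u)}\qquad(0\le u\le K),
\]
where \(f\) is the function appearing in the rates of that model. The product of these over the lanes is preserved by swaps. It is thus a transversally ergodic front from \(0\) to \(K\), and as \(c\) varies its density at the origin takes every value in \((0,\,K)\).

By Theorem \ref{tm:fr}(a), these are all the extremal fronts from \(0\) to \(K\), and the otherwise unknown flux is positive on \((0,\,K)\). Unlike on a single lane, the product blocking measures do not decompose any further. For \(m\ge5\) they belong to a much larger family: for each \(0<h<\max G\), the endpoints of every component of \(\{G>h\}\) form an admissible pair, whose fronts carry current \(h\).

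\section{General proofs}\label{sc:gen}

Constants \(C\) depend only on the model and on the local function at hand, and may change from line to line. We write \(R\) for a bound on the length of all jumps and swaps.

\subsection{The basic coupling}

Attach to each ordered pair \((x,\,x+z)\) a Poisson process of points \((t,\,U)\) with Lebesgue intensity on \([0,\,\infty)\times[0,\,\max b_z]\). At such a \emph{ring} a particle jumps from \(x\) to \(x+z\) if \(U<b_z(\eta_x,\,\eta_{x+z})\). Swaps have their own clocks. The basic coupling runs several configurations with the same clocks.

Let \(\de_x\) denote a single particle at \(x\). By (A), any ring or swap takes a pair \((\zeta,\,\zeta+\de_x)\) to a pair \((\zeta',\,\zeta'+\de_{x'})\). The extra particle is the \emph{second class particle}. Adding particles one at a time shows that the coupling preserves order.

For a coupled pair \((\eta,\,\xi)\) put \(w_x=(\eta_x-\xi_x)^+\). If \(\Theta\) is the map applied by a ring of \((x,\,x+z)\), then \((\Theta\eta-\Theta\xi)^+\le\Theta(\eta\vee\xi)-\Theta\xi\). Since \(\Theta\) conserves particles, \(w_x+w_{x+z}\) cannot increase. Define the local functions
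\[
 \begin{aligned}
  T_{x,z}&=\int(\text{change of }w_{x+z}\text{ at a ring of }(x,\,x+z)\text{ with mark }U)\,\mathrm dU,\\
  A_x&=\sum_z\int(\text{decrease of }w_x+w_{x+z}\text{ at such a ring})\,\mathrm dU\ \ge0.
 \end{aligned}
\]
We call \(A_x\) the \emph{annihilation rate}. The generator \(\bar L\) of the coupled process satisfies
\begin{equation}
 \bar Lw_x=\sum_z(T_{x-z,z}-T_{x,z})+\sigma\sum_e(w_{x+(0,e)}-w_x)-A_x.\label{eq:bal}
\end{equation}

By a \emph{stationary coupling} we mean a stationary distribution of the coupled process that is invariant under transversal shifts. Any two elements of \(\Ip\) have one: average any coupling over shifts and over time, and take limit points. It can be chosen invariant under all shifts if the marginals are, and concentrated on \(\{\eta\le\xi\}\) if the marginals are so ordered. It has \emph{no annihilation} if every \(A_x\) has mean zero. By \eqref{eq:bal}, this is automatic for a stationary coupling that is invariant under all shifts.

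\begin{lm}\label{lm:order}
 Let \(\pi\) be a stationary coupling of \(\mu\) and \(\mu'\).
 \begin{itemize}
  \item[(a)] If \(\pi\) has no annihilation, then \(\pi\)-a.s.\ \(\eta\le\xi\) or \(\eta\ge\xi\).
  \item[(b)] If \(\mu\) and \(\mu'\) are extremal in \(\Ip\) and \(\pi\{\eta\le\xi\}>0\), then \(\mu\le\mu'\). The same holds for extremal elements of \(\Io\) if \(\pi\) is invariant under all shifts.
  \item[(c)] If \(\mu\le\mu'\) and \(\mu[\eta_0]=\mu'[\eta_0]\), then \(\mu=\mu'\).
 \end{itemize}
\end{lm}
\begin{proof}
 The \emph{sure jump} from \(x\) to \(x'\) is the map that moves a particle from \(x\) to \(x'\) whenever \(x\) is not empty and \(x'\) is not full. Write \(x\to x'\) if \(b_{x'-x}(1,\,K-1)>0\). In this case a ring with a small mark performs the sure jump. If \(\sigma>0\), also write \((i,\,y)\to(i+j,\,y')\) for all \(y,\,y'\) whenever \(b_{(j,0)}(1,\,K-1)>0\). This sure jump is performed by a sequence of swaps, one ring, and the same swaps in reverse order.

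 With positive probability, any prescribed finite sequence of such events is all that happens around a given finite set during a unit of time. By stationarity, the support of \(\pi\) is closed under these operations.

 Any two sites lie on a simple directed cycle of arrows. If \(\sigma>0\), use (C) to find a closed walk of layers that visits the layers of both sites (twice, if they coincide), and assign distinct sites to its steps. Otherwise \(a(1,\,K-1)>0\), and two sites of one layer lie on a cycle within that layer. For sites in different layers, pick two lanes that contain neither site. Go from the first layer to the second by a simple path in one lane, and return in the other lane. In each of the two layers, connect the two lanes by a simple path through the given site.

 Let \(x_1\to\dots\to x_n\to x_1\) be such a cycle. Repeating the sure jumps along \(x_1\to\dots\to x_n\) often enough packs the particles of the cycle against \(x_n\). On the cycle, the result is an increasing function of the number of these particles alone.

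 For (a), suppose that the support contains a pair with \(\eta_x>\xi_x\) and \(\eta_{x'}<\xi_{x'}\). On a cycle through \(x\) and \(x'\) we have \(\sum w>\bigl(\sum(\eta-\xi)\bigr)^+\), and after packing we have equality. Hence one of the rings decreased the sum of \(w\). Some annihilation rate is therefore positive at a point of the support, and so has positive mean.

 For (b), the coupled process never leaves the shift-invariant set \(\{\eta\le\xi\}\). The restrictions of \(\pi\) to this set and to its complement are thus stationary, and have the shift invariance of \(\pi\). By extremality, \(\pi(\cdot\,|\,\eta\le\xi)\) has marginals \(\mu\) and \(\mu'\).

 For (c), choose a stationary coupling with \(\eta\le\xi\). Then \(\eta_0=\xi_0\) on its support. Suppose that the support contains a pair with \(\eta_x<\xi_x\). On a cycle through \(0\) and \(x\), let \(\eta\) have \(N\) particles, so that \(\xi\) has more than \(N\). Number the cycle so that the origin is \(x_{n-\lfloor N/K\rfloor}\). Packing produces a pair with \(\eta_0<\xi_0\), a contradiction.
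\end{proof}

\subsection{Damping and the variance estimate}

Let \(0<\ve\le1\) and \(\al\,:\,\Zb^k\to[0,\,K]\). In the \emph{damped process} each site \((i,\,y)\) is, in addition, refreshed at rate \(\ve\): its content is replaced by \(\lfloor\al(i)+V\rfloor\), with an independent uniform \(V\in[0,\,1)\). The new content has mean \(\al(i)\). We include these clocks and variables in the basic coupling, and denote the damped semigroup by \(P_s\).

A second class particle \(X_s\) now dies at rate \(\ve\), when its site is refreshed. While alive it makes jumps of length at most \(R\) at a bounded rate. The Poisson tail bound gives a constant \(c_0>0\) such that, from any initial state and for every \(n\ge0\),
\begin{equation}
 \Pv\{X\text{ reaches distance \(n\) from \(X_0\) by time }c_0n\}\le Ce^{-n}.\label{eq:speed}
\end{equation}
For a finite set \(\Lambda\) and a configuration with \(\zeta_x<K\), let \(u_s(\zeta,\,x)\) be the probability that the particle started from \((\zeta,\,\zeta+\de_x)\) is alive and in \(\Lambda\) at time \(s\). If \(F\) depends only on \(\Lambda\), and changes by at most \(M\) when one particle is added, then
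\begin{equation}
 |P_sF(\zeta+\de_x)-P_sF(\zeta)|\le Mu_s(\zeta,\,x).\label{eq:infl}
\end{equation}

\begin{lm}\label{lm:damp}
 The damped process has a unique stationary distribution \(\mu_{\ve,\al}\), and \(P_sF\to\mu_{\ve,\al}[F]\) uniformly for local \(F\). This distribution is transversally invariant, stochastically increasing in \(\al\), and continuous under pointwise convergence of \(\al\). It satisfies \(\tau_i\mu_{\ve,\al}=\mu_{\ve,\al(i+\cdot)}\). For \(\al\equiv\vr\) it has density \(\vr\).
\end{lm}
\begin{proof}
 By \eqref{eq:infl}, the oscillation of \(P_sF\) is at most \(KM\sum_x\sup_\zeta u_s(\zeta,\,x)\). Use \(u_s\le e^{-\ve s}\) within distance \(s/c_0\) of \(\Lambda\), and \eqref{eq:speed} farther away. The sum tends to zero, which gives convergence and uniqueness. Uniqueness implies the statements on shifts. It also implies continuity, since any limit point of \(\mu_{\ve,\al_n}\) is stationary for the limiting profile. Monotonicity follows from the coupling. For \(\al\equiv\vr\), translation invariance reduces the stationarity equation for \(\eta_0\) to \(\ve(\vr-\mu_{\ve,\vr}[\eta_0])=0\).
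\end{proof}

The next lemma is the only place where \eqref{eq:grad} is used. Let \(Y_s\in\Zb^m\) be the lane of the second class particle. After its death, let \(Y_s\) continue as an independent walk that jumps in each direction at rate \(\gamma\).

\begin{lm}\label{lm:walk}
 Run two independent copies of the coupled damped process from the same pair \((\zeta,\,\zeta+\de_x)\), and let \(Z_s=Y_s-Y'_s\). For all \(t\ge0\) and \(n\ge1\),
 \[
  \int_t^\infty\Pv\{Z_s\in B_n\}\,\mathrm ds\le C\int_{2\gamma t}^\infty\min\bigl(1,\,n^m\theta^{-m/2}\bigr)\,\mathrm d\theta.
 \]
 The constant does not depend on \(\zeta\), \(x\), \(\ve\) or \(\al\).
\end{lm}
\begin{proof}
 Suppose the particle is at \(x\). Let \(x'=x+(0,\,e)\), and let the lower configuration have \(u\) particles at \(x\) and \(v\) at \(x'\). The particle moves to \(x'\) in three ways: by a swap, by a jump from \(x\) to \(x'\) in the upper configuration only, or by a jump from \(x'\) to \(x\) in the lower configuration only. By \eqref{eq:grad}, the total rate is
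 \begin{multline*}
  \sigma+\bigl[a(u+1,\,v)-a(u,\,v)\bigr]+\bigl[a(v,\,u)-a(v,\,u+1)\bigr]\\
  =\sigma+g(u+1)-g(u)\ge\gamma.
 \end{multline*}
 This does not depend on \(v\), and is hence the same for every \(e\).

 The \(2m\) processes that count the jumps of \(Z\) in the various directions thus have a common continuous compensator \(\theta(s)\), with \(\theta'\ge2\gamma\), and no simultaneous jumps. Counting processes with continuous unbounded compensators and no simultaneous jumps become independent rate one Poisson processes when each is run on the clock of its compensator \cite{bn}. Therefore \(Z_s=W_{\theta(s)}\), where \(W\) is a continuous time simple random walk started from \(0\). The time change need not be independent of \(W\), but along every path
 \[
  \int_t^\infty\mathbf1\{W_{\theta(s)}\in B_n\}\,\mathrm ds\le\frac1{2\gamma}\int_{2\gamma t}^\infty\mathbf1\{W_\theta\in B_n\}\,\mathrm d\theta.
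 \]
 Take expectations and use \(\sup_y\Pv\{W_\theta=y\}\le C\theta^{-m/2}\).
\end{proof}

\begin{lm}\label{lm:var}
 For each local \(\vp\) there is a constant \(C\), independent of \(\ve\), \(\al\) and \(\ell\), such that
 \[
  \Var_{\mu_{\ve,\al}}(\bar\vp_\ell)\le\left\{
  \begin{aligned}
   &C\ell^{2-m},&&\text{if \(\al\) is constant and \(m\ge3\),}\\
   &C\ell^{4-m},&&\text{if \(k=1\) and \(m\ge5\).}
  \end{aligned}\right.
 \]
\end{lm}
\begin{proof}
 Write \(\mu=\mu_{\ve,\al}\) and \(F=|B_\ell|\bar\vp_\ell\). Let \(\vp\) depend on the sites of \(\Delta\times B_{\ell_0}\), with \(\Delta\subset\Zb^k\) finite, and put \(n=\ell+\ell_0\). Then \(F\) depends on \(\Lambda=\Delta\times B_n\). Adding a particle affects boundedly many terms of \(F\), so \eqref{eq:infl} holds with an \(M\) independent of \(\ell\).

 For a function \(H\), let \(\Gamma H(\eta)\) be the sum over all transitions \(\eta\mapsto\eta'\) of the damped process of the rate times \((H(\eta')-H(\eta))^2\). The function \(P_sF\) and its square have summable single-site oscillations, so they lie in the domain of the generator \cite[Chapter I.3]{ips}. Stationarity gives \(\frac{\mathrm d}{\mathrm ds}\mu[(P_sF)^2]=-\mu[\Gamma P_sF]\). By Lemma \ref{lm:damp},
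 \begin{equation}
  \Var_\mu(F)=\int_0^\infty\mu[\Gamma P_sF]\,\mathrm ds.\label{eq:gamma}
 \end{equation}

 Let \(Q\) be the ball of radius \(R\) around the origin. A \emph{pattern} is a configuration on \(Q\) together with a site \(x_*\in Q\) at which it is not full. There are finitely many patterns. Given a pattern, let \(\eta^{[x]}\) be \(\eta\) with the pattern written over \(x+Q\).

 Assign each transition to one of the sites \(x\) that it involves. The total rate assigned to \(x\) is bounded. Each such transition is a succession of at most \(2K\) additions and removals of single particles in \(x+Q\). Thus \eqref{eq:infl} gives
 \begin{equation}
  \Gamma P_sF(\eta)\le C\sum_{\text{patterns}}\ \sum_xu_s\bigl(\eta^{[x]},\,x+x_*\bigr)^2.\label{eq:pat}
 \end{equation}

 Fix a pattern. Under \(\Pv_i\), sample \(\eta\) from \(\mu\), set \(x=(i,\,0)\), and run two conditionally independent copies of the coupled process from \((\eta^{[x]},\,\eta^{[x]}+\de_{x+x_*})\). Let \(I_s\) be the layer of the first second class particle, frozen at its death. By transversal invariance of \(\mu\),
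 \[
  \begin{aligned}
   \sum_y\mu\Bigl[u_s\bigl(\eta^{[(i,y)]},\,(i,\,y)+x_*\bigr)^2\Bigr]
   &\le\sum_y\Pv_i\{I_s\in\Delta,\ Y_s+y\in B_n,\ Y'_s+y\in B_n\}\\
   &\le|B_n|\cdot\Pv_i\{I_s\in\Delta,\ Z_s\in B_{2n}\}.
  \end{aligned}
 \]
 Together with \eqref{eq:gamma} and \eqref{eq:pat}, this bounds \(\Var_\mu(\bar\vp_\ell)\) by \(C\ell^{-m}\) times the sum over patterns of
 \[
  S=\sum_i\int_0^\infty\Pv_i\{I_s\in\Delta,\ Z_s\in B_{2n}\}\,\mathrm ds.
 \]

 If \(\al\) is constant, then \((I,\,Z)\) under \(\Pv_i\) has the law of \((I+i,\,Z)\) under \(\Pv_0\). For \(m\ge3\), Lemma \ref{lm:walk} gives
 \[
  S=|\Delta|\int_0^\infty\Pv_0\{Z_s\in B_{2n}\}\,\mathrm ds\le C\int_0^\infty\min\bigl(1,\,\ell^m\theta^{-m/2}\bigr)\,\mathrm d\theta\le C\ell^2.
 \]

 For \(k=1\) and general \(\al\), split the \(i\)-th integral at \(s=c_0|i|/2\). By \eqref{eq:speed}, the early parts add up to a constant. By Lemma \ref{lm:walk}, the late parts add up to at most
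 \[
  C\sum_{i\in\Zb}\int_{\gamma c_0|i|}^\infty\min\bigl(1,\,\ell^m\theta^{-m/2}\bigr)\,\mathrm d\theta
  \le C\int_0^\infty(1+\theta)\min\bigl(1,\,\ell^m\theta^{-m/2}\bigr)\,\mathrm d\theta.
 \]
 For \(m\ge5\) this is at most \(C\ell^4\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:eq}]
 Let \(\nu_\vr\) be a limit point of \(\mu_{\ve,\vr}\) as \(\ve\to0\). On each local function the damped generator converges uniformly to \(L\), so \(\nu_\vr\in\Io\), and its density is \(\vr\). Since \(\bar\vp_\ell\) is local, Lemma \ref{lm:var} passes to the limit and gives \eqref{eq:eqvar}. The transversal averages of every local function thus converge to a constant. Hence \(\nu_\vr\) is transversally ergodic, and extremal in both \(\Ip\) and \(\Io\).

 Any two extremal elements of \(\Io\) have a stationary coupling that is invariant under all shifts. It has no annihilation, so by Lemma \ref{lm:order} the two are ordered, and they are equal if their densities agree. This proves uniqueness and monotonicity. Under an ordered coupling of \(\nu_\la\) and \(\nu_\vr\), the configurations differ at any given site with probability at most \(|\vr-\la|\), which proves continuity.
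\end{proof}

Uniqueness also shows that \(\mu_{\ve,\vr}\to\nu_\vr\) as \(\ve\to0\), without passing to a subsequence.

\section{Standing fronts and the entropy condition}\label{sc:fronts}

From now on \(k=1\). Define the current of positive discrepancies
\[
 \Phi=\Bigl(\sum_{i\le0<i+j}-\sum_{i+j\le0<i}\Bigr)T_{(i,0),(j,0)}.
\]
It vanishes if \(\eta\le\xi\), equals \(J(\eta)-J(\xi)\) if \(\eta\ge\xi\), and always satisfies
\begin{equation}
 |\Phi|\le C\sum_{|i|\le R}w_{(i,0)}.\label{eq:phib}
\end{equation}
If \(\pi\) is a transversally invariant law of pairs, the transversal terms of \eqref{eq:bal} have mean zero, and
\begin{equation}
 \pi[\bar Lw_{(i,0)}]=\pi[\Phi\circ\tau_{i-1}]-\pi[\Phi\circ\tau_i]-\pi[A_{(i,0)}].\label{eq:layer}
\end{equation}
Taking \(\xi\equiv0\) gives the conservation law for particles. In particular, \(\mu[J\circ\tau_i]\) does not depend on \(i\) if \(\mu\in\Ip\).

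We also use the layer densities
\[
 N_i(\eta)=\limsup_{\ell\to\infty}\frac1{|B_\ell|}\sum_{y\in B_\ell}\eta_{(i,y)}.
\]
Under a transversally invariant law these are limits, both a.s.\ and in \(L^1\). Under \(\nu_\vr\) they all equal \(\vr\). It follows that
\begin{equation}
 \begin{gathered}
  \text{if \(\vr\le\vr'\), a stationary coupling of \(\nu_\vr\) and \(\nu_{\vr'}\)}\\
  \text{with no annihilation is concentrated on }\{\eta\le\xi\}.
 \end{gathered}\label{eq:pure}
\end{equation}
Indeed, the pair is ordered by Lemma \ref{lm:order}(a). On the shift-invariant event \(\{\eta\ge\xi\}\), the ergodic theorem shows that \(\eta_x-\xi_x\) has mean \(\vr-\vr'\le0\), so \(\eta=\xi\) there.

\begin{lm}\label{lm:mono}
 Let \(\mu\) be extremal in \(\Ip\). Then either \(\mu\) is one of the equilibria, or \(\mu\) is a front and \(\tau_i\mu\) is stochastically monotone in \(i\).
\end{lm}
\begin{proof}
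 Start the coupled process \((\eta(t),\,\xi(t))\) with \(\eta(0)\) distributed as \(\mu\) and \(\xi(0)=\tau_1\eta(0)\). Let \(\pi_t\) be its law at time \(t\), and \(\pi\) a limit point of \(t^{-1}\int_0^t\pi_s\,\mathrm ds\). Then \(\pi\) is a stationary coupling of \(\mu\) and \(\tau_1\mu\).

 \emph{Step 1: \(\pi\) has no annihilation.} Let \(\psi_t(\eta)\) be the expectation of \(w_0\) at time \(t\), starting from \((\eta,\,\tau_1\eta)\). This is a continuous function, and \(\pi_t[w_{(i,0)}]=(\tau_i\mu)[\psi_t]\).

 The quantity \(\nu_\ka[\psi_t]\) is continuous in \(\ka\), and non-increasing in \(t\) by \eqref{eq:bal}. Its limit as \(t\to\infty\) is the mean of \(w_0\) under a stationary coupling of \(\nu_\ka\) with itself that is invariant under all shifts. By \eqref{eq:pure} this limit is zero. Dini's theorem gives
 \[
  h(t):=\sup_\ka\nu_\ka[\psi_t]\to0\qquad(t\to\infty).
 \]

 Put \(S_n(t)=\sum_ie^{-|i|/n}\pi_t[w_{(i,0)}]\). All limit points of \(\frac1{2n}\sum_ie^{-|i|/n}\tau_i\mu\) lie in \(\Io\), and are therefore mixtures of the equilibria. Hence, for every fixed \(t_0\),
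 \[
  \limsup_{n\to\infty}S_n(t_0)/n\le2h(t_0).
 \]
 Summation by parts in \eqref{eq:layer}, together with \eqref{eq:phib}, gives
 \[
  S_n'(t)\le\frac CnS_n(t)-\sum_ie^{-|i|/n}\pi_t[A_{(i,0)}].
 \]
 Integrating with the factor \(e^{-C(t-t_0)/n}\), we find for each \(i\)
 \[
  e^{-|i|/n}\cdot\frac1n\int_{t_0}^{t_0+n}\pi_t[A_{(i,0)}]\,\mathrm dt\le e^C\frac{S_n(t_0)}n.
 \]
 Letting \(n\to\infty\) and then \(t_0\to\infty\) shows that \(\pi[A_{(i,0)}]=0\).

 By Lemma \ref{lm:order}, \(\mu\) and \(\tau_1\mu\) are ordered. If they are equal, then \(\mu\) is extremal in \(\Io\), and is one of the equilibria. Otherwise, after reflecting the first coordinate if necessary, we may assume \(\mu\le\tau_1\mu\) and \(\mu\ne\tau_1\mu\). Lemma \ref{lm:order}(b) then forces \(\pi\{\eta\ge\xi\}=0\), so \(\eta\le\xi\) holds \(\pi\)-a.s.

 \emph{Step 2: the layer densities increase a.s.} Fix \(t\) and condition on \(\eta(0)\). The interactions have finite range and bounded rates, so the conditional covariance of the time \(t\) occupations of two sites tends to zero with their distance, uniformly in \(\eta(0)\). Consequently, the layer densities of \(\eta(t)\) and \(\xi(t)\) are those of their conditional expectations. By translation invariance of the dynamics,
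 \[
  \Ev\bigl[\xi_{(i,y)}(t)\,|\,\eta(0)\bigr]=\Ev\bigl[\eta_{(i+1,y)}(t)\,|\,\eta(0)\bigr].
 \]
 Thus \(N_i(\xi)=N_{i+1}(\eta)\) holds \(\pi_t\)-a.s.

 Each \(N_i\) is an \(L^1\)-limit of local functions under \(\mu\) and under \(\tau_1\mu\). The mean of \(|N_i(\xi)-N_{i+1}(\eta)|\) is therefore weakly continuous on the set of couplings of these two fixed marginals, and it vanishes under \(\pi\) as well. Since \(\eta\le\xi\) under \(\pi\), we obtain \(N_i\le N_{i+1}\), \(\mu\)-a.s.

 \emph{Step 3: the limits are equilibria.} By Step 2, the limits \(N_{\pm\infty}=\lim_{i\to\pm\infty}N_i\) exist \(\mu\)-a.s. The number of particles in \(\{1,\,\dots,\,n\}\times B_\ell\) changes only through events at the boundary of this set. Its expected absolute change by time \(t\) is thus at most \(Ct(\ell^m+n\ell^{m-1})\). Divide by \(n|B_\ell|\), and let \(\ell\to\infty\) and then \(n\to\infty\). This shows that \(N_\infty\) is a.s.\ conserved by the dynamics, and the same holds for \(N_{-\infty}\).

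 Both limits are also invariant under transversal shifts. By extremality they are a.s.\ constants, say \(N_{-\infty}=\la\) and \(N_\infty=\vr\). We have \(\la<\vr\), because the ordered distributions \(\mu\) and \(\tau_1\mu\) differ.

 The increasing limit \(\mu_+=\lim_{i\to\infty}\tau_i\mu\) belongs to \(\Io\). It is a mixture of the equilibria, with mean density \(\vr\). Since \(N_0\) is an increasing Borel function, for any \(\ka<\vr\) we have
 \[
  \mu_+\{N_0>\ka\}\ge\mu\{N_i>\ka\}\to1\qquad(i\to\infty).
 \]
 So the mixture involves no density below \(\vr\), and \(\mu_+=\nu_\vr\). The limit at \(-\infty\) is \(\nu_\la\) by the same argument.
\end{proof}

\begin{lm}\label{lm:ent}
 Suppose that the shifts of \(\mu\in\Ip\) converge to \(\nu_\la\) at \(-\infty\) and to \(\nu_\vr\) at \(+\infty\), and those of \(\mu'\in\Ip\) to \(\nu_{\la'}\) and \(\nu_{\vr'}\). Then every stationary coupling \(\pi\) of \(\mu\) and \(\mu'\) satisfies
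 \[
  \sum_i\pi[A_{(i,0)}]=\mathbf1\{\la>\la'\}\bigl(G(\la)-G(\la')\bigr)-\mathbf1\{\vr>\vr'\}\bigl(G(\vr)-G(\vr')\bigr).
 \]
\end{lm}
\begin{proof}
 By \eqref{eq:layer},
 \[
  \sum_{-n<i\le n}\pi[A_{(i,0)}]=\pi[\Phi\circ\tau_{-n}]-\pi[\Phi\circ\tau_n].
 \]
 The right-hand side is bounded, so the non-negative terms on the left are summable. Every limit point of \(\tau_n\pi\) as \(n\to\infty\) is therefore a stationary coupling of \(\nu_\vr\) and \(\nu_{\vr'}\) with no annihilation. By \eqref{eq:pure}, it gives \(\Phi\) the mean \(\mathbf1\{\vr>\vr'\}(G(\vr)-G(\vr'))\). The other end is treated in the same way.
\end{proof}

Reflecting the first coordinate preserves (A)--(C), exchanges the two limits of a front, and changes the sign of \(G\). It therefore respects admissibility, and below it suffices to treat \(\la<\vr\).

\begin{proof}[Proof of Theorem \ref{tm:fr}(a)]
 Let \(\mu\) be extremal and not an equilibrium. By Lemma \ref{lm:mono} it is a monotone front from some \(\la\) to some \(\vr\), and we assume \(\la<\vr\). Then \(\nu_\la\le\mu\le\nu_\vr\), and Lemma \ref{lm:order}(c) shows that \(\la<\mu[\eta_0]<\vr\). Since \(\mu[J\circ\tau_i]\) is constant in \(i\), we have \(G(\la)=\mu[J]=G(\vr)\).

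 Let \(\la<\ka<\vr\). Theorem \ref{tm:eq} provides an equilibrium at this density, and we apply Lemma \ref{lm:ent} with \(\mu'=\nu_\ka\). The total annihilation rate is \(G(\ka)-G(\vr)\). If it were zero, Lemma \ref{lm:order} would make \(\mu\) and \(\nu_\ka\) ordered, which the two limits of \(\mu\) exclude. This proves \eqref{eq:ol}.

 Finally, let \(\mu'\) be another extremal front from \(\la\) to \(\vr\). By Lemma \ref{lm:ent}, a stationary coupling of \(\mu\) and \(\mu'\) has no annihilation. By Lemma \ref{lm:order} the two fronts are ordered, and they coincide if their densities at the origin do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:fr}(b)]
 Let \((\la,\,\vr)\) be admissible, with \(\la<r<\vr\). For \(c\in\Rb\) consider the step profile
 \[
  \al_c(i)=\la+(\vr-\la)\min\bigl(1,\,(i+c)^+\bigr).
 \]
 By Lemma \ref{lm:damp}, \(\mu_{\ve,\al_c}[\eta_0]\) is continuous in \(c\), and tends to \(\la\) as \(c\to-\infty\) and to \(\vr\) as \(c\to\infty\). Choose \(c=c(\ve)\) so that it equals \(r\), and call the resulting distribution \(\mu_\ve\). The same lemma gives
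 \[
  \mu_{\ve,\la}\le\mu_\ve\le\mu_{\ve,\vr},
 \]
 and shows that these two bounds are the limits of \(\tau_i\mu_\ve\) at \(-\infty\) and \(+\infty\).

 Let \(J_i=\mu_\ve[J\circ\tau_i]\). Stationarity of the damped process yields
 \[
  J_i-J_{i-1}=\ve\bigl(\al_c(i)-\mu_\ve[\eta_{(i,0)}]\bigr).
 \]
 There is an integer \(i_0\) with \(\al_c(i)=\la\) for \(i<i_0\) and \(\al_c(i)=\vr\) for \(i>i_0\). The right-hand side is thus non-positive for \(i<i_0\) and non-negative for \(i>i_0\). Each \(J_i\) is consequently bounded by one of the two limits of the sequence, and in particular
 \[
  \mu_\ve[J]\le\max\bigl(\mu_{\ve,\la}[J],\,\mu_{\ve,\vr}[J]\bigr).
 \]

 Let \(\mu\) be a limit point of \(\mu_\ve\) as \(\ve\to0\). Then \(\mu\in\Ip\), and
 \[
  \mu[\eta_0]=r,\qquad\nu_\la\le\mu\le\nu_\vr,\qquad\mu[J]\le G(\la).
 \]
 The second bound of Lemma \ref{lm:var} passes to the limit. As \(m\ge5\), it makes \(\mu\) transversally ergodic, hence extremal, and part (a) applies.

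 We cannot have \(\mu=\nu_r\), because \(G(r)>G(\la)\). So \(\mu\) is a front between two distinct densities in \([\la,\,\vr]\), at both of which the flux equals \(\mu[J]\le G(\la)\). By \eqref{eq:ol} these densities are \(\la\) and \(\vr\). The reversed pair \((\vr,\,\la)\) is not admissible, so \(\mu\) is a front from \(\la\) to \(\vr\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{acjl} F.~J. Alexander, Z.~Cheng, S.~A. Janowsky and J.~L. Lebowitz. Shock fluctuations in the two-dimensional asymmetric simple exclusion process. \emph{J. Stat. Phys.} 68, 1992.

\bibitem{abbs_unused_guard}\vspace{-\baselineskip}\vspace{-\itemsep}
\bibitem{abbs} G.~Amir, C.~Bahadoran, O.~Busani and E.~Saada. Invariant measures for multilane exclusion process. arXiv:2105.12974.

\bibitem{bgrs} C.~Bahadoran, H.~Guiol, K.~Ravishankar and E.~Saada. Euler hydrodynamics of one-dimensional attractive particle systems. \emph{Ann. Probab.} 34, 2006.

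\bibitem{bb} M.~Bal\'azs and R.~Bowen. Product blocking measures and a particle system proof of the Jacobi triple product. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54, 2018.

\bibitem{bolt} E.~Bolthausen. A note on the diffusion of directed polymers in a random environment. \emph{Comm. Math. Phys.} 123, 1989.

\bibitem{bl} M.~Bramson and T.~M. Liggett. Exclusion processes in higher dimensions: stationary measures and convergence. \emph{Ann. Probab.} 33, 2005.

\bibitem{blm} M.~Bramson, T.~M. Liggett and T.~Mountford. Characterization of stationary measures for one-dimensional exclusion processes. \emph{Ann. Probab.} 30, 2002.

\bibitem{bm} M.~Bramson and T.~Mountford. Stationary blocking measures for one-dimensional nonzero mean exclusion processes. \emph{Ann. Probab.} 30, 2002.

\bibitem{bn} T.~C. Brown and M.~G. Nair. A simple proof of the multivariate random time change theorem for point processes. \emph{J. Appl. Probab.} 25, 1988.

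\bibitem{coco} C.~Cocozza-Thivent. Processus des misanthropes. \emph{Z. Wahrsch. Verw. Gebiete} 70, 1985.

\bibitem{jen} G.~Jennings. Discrete shocks. \emph{Comm. Pure Appl. Math.} 27, 1974.

\bibitem{ksz} B.~Ko{\l}odziejek, E.~Sorensen and X.~Zeng. KPZ and Edwards-Wilkinson scale fluctuation bounds for a generalized class of lattice growth models. arXiv:2612.24334.

\bibitem{couse} T.~M. Liggett. Coupling the simple exclusion process. \emph{Ann. Probab.} 4, 1976.

\bibitem{ips} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{ls} T.~M. Liggett and F.~Spitzer. Ergodic theorems for coupled random walks and other systems with locally interacting components. \emph{Z. Wahrsch. Verw. Gebiete} 56, 1981.

\bibitem{rez} F.~Rezakhanlou. Hydrodynamic limit for attractive particle systems on \(\Zb^d\). \emph{Comm. Math. Phys.} 140, 1991.

\bibitem{sepp} T.~Sepp\"al\"ainen. Existence of hydrodynamics for the totally asymmetric simple \(K\)-exclusion process. \emph{Ann. Probab.} 27, 1999.

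\end{thebibliography}

\end{document}
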